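\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ta}{\tilde a}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
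\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}

\title[A Chevalley--Shephard--Todd theorem for polytopal algebras]{A Chevalley--Shephard--Todd theorem for polytopal algebras and the cohomology of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 14M25, 20F55, 52B20, 57S12}
\keywords{Reflection group, cohomology of toric variety, polytopal algebra, invariant theory, deformation, torus action}

\begin{document}
\begin{abstract}
Gong proved that the polytopal algebras of a simple non-degenerate polytope $P$ and of its quotient by a finite reflection group $W$ satisfy $\cA(P/W)\cong\cA(P)^W$.
We determine all polytopes for which this holds, answering a question of his.
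We then prove a converse: for a finite group $G$ in dimension at least three and any sufficiently fine simple $G$-symmetric polytope $P$, the algebra $\cA(P)^G$ is polytopal if and only if $G$ is generated by reflections.
For rational $P$ we find the exact maximal dimension of a torus acting effectively on a variety with the cohomology ring of $X_P/G$.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a full-dimensional polytope in a Euclidean space $(V,\ip{-,-})$ of dimension $n$.
Its \textbf{polytopal algebra} $\cA(P)$ is the real Stanley--Reisner ring of $P$ modulo the linear forms given by the facet normals (Definition~\ref{def:algebra}).
If $P$ is simple and rational, this is the real cohomology ring of the toric variety $X_P$, with degrees halved \cite[\S10]{Dan78}.
A finite group $G\subset O(V)$ preserving $P$ acts on $\cA(P)$, and we then say that $P$ is \textbf{$G$-symmetric}.
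For a reflection group $W$ with closed chamber $C$, the quotient $P/W$ is the polytope $P\cap C$.
A $W$-symmetric polytope is \textbf{non-degenerate} if no reflection in $W$ fixes one of its vertices.

An explicit isomorphism $\cA(P/W)\cong\cA(P)^W$ was found by Horiguchi--Masuda--Shareshian--Song \cite{HMSS24} for permutohedra of classical type and parabolic subgroups, by Song \cite{Son22} for rational polygons, and by Gui--Hu--Liu \cite{GHL24} for permutohedra of any type and the full group.
Gong \cite[Theorem 1.4]{Gon26} proved it for all simple non-degenerate polytopes, and asked for which polytopes it holds \cite[Question 1]{Gon26}.
His theorem has three hypotheses: $P$ is simple, $P$ is non-degenerate, and the group is generated by reflections.
Our first result replaces the first two by a necessary and sufficient condition.

\begin{theorem}\label{thm:polytopes}
Let $W\subset O(V)$ be a finite reflection group and $P$ any $W$-symmetric polytope. The following are equivalent:
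\begin{itemize}
\item[$(1)$] The graded algebras $\cA(P/W)$ and $\cA(P)^W$ are isomorphic.
\item[$(2)$] The algebra $\cA(P)^W$ is generated in degree one.
\item[$(3)$] Whenever a reflection in $W$ fixes a vertex of $P$, it moves exactly two of the facets containing that vertex.
\end{itemize}
In this case an isomorphism is given by \eqref{eq:psi}. The conditions hold if $P$ is simple, and also if $P$ is non-degenerate.
\end{theorem}

The group $W$ need not have rank $n$, so parabolic subgroups are included.
The conditions also hold for some polytopes that are both degenerate and non-simple, such as hypersimplices (Example~\ref{ex:hypersimplex}).

\begin{remark}
For rational $P$, Crowley--Gong--Simpson \cite{CGS24} proved that $X_P/W\cong X_{P/W}$ as varieties, which gives $(1)$ when $P$ is simple and rational.
For all simple $P$, Gui \cite{Gui26} proved that the two algebras in $(1)$ have the same Hilbert series; his result covers complete simplicial fans as well.
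\end{remark}

We now turn to the hypothesis on the group.
For an arbitrary finite group the quotient $P/G$ is not a polytope, but one can still ask whether $\cA(P)^G$ is the polytopal algebra of \emph{some} polytope.
Call $P$ \textbf{$\eps$-fine} if the outer normals of any two intersecting facets make an angle at most $\eps$.
Every polytope close enough to the unit ball is $\eps$-fine, and simple $\eps$-fine $G$-symmetric polytopes always exist (Remark~\ref{rem:existence}).
The main result of this paper is the following.

\begin{theorem}\label{thm:groups}
Let $n\ge3$ and let $G\subset O(V)$ be a finite group. There is an $\eps=\eps(G)>0$ such that, for every simple $\eps$-fine $G$-symmetric polytope $P$, the following are equivalent:
\begin{itemize}
\item[$(1)$] There is a polytope $Q$ with $\cA(Q)\cong\cA(P)^G$ as graded algebras.
\item[$(2)$] The group $G$ is generated by reflections.
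\end{itemize}
\end{theorem}

Thus $\cA(P)^G$ is polytopal for all simple $G$-symmetric $P$ exactly when $G$ is a reflection group.
Neither $n\ge3$ nor fineness can be omitted from Theorem~\ref{thm:groups}, and the obstruction is in general invisible to the Hilbert series; see Section~\ref{sec:further}.

Theorem~\ref{thm:groups} is the extreme case of a quantitative statement.
In Definition~\ref{def:rank} we attach to a finite-dimensional graded algebra $\cB$ a \textbf{rank} $\rk\cB$, which is an algebraic substitute for the dimension of a torus acting on a space with cohomology $\cB$.
Let $W\subset G$ be the subgroup generated by all reflections in $G$, and let $G_C$ be the stabilizer of a chamber $C$ of $W$. Then $G=W\rtimes G_C$.

\begin{theorem}\label{thm:rank}
Let $n\ge 3$ and let $G\subset O(V)$ be a finite group. Every simple $G$-symmetric polytope $P$ satisfies
$$\cA(P)^G\cong\cA(P/W)^{G_C}\qquad\text{and}\qquad\rk\cA(P)^G\ge\dim V^{G_C}.$$
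If $P$ is $\eps(G)$-fine, then $\rk\cA(P)^G=\dim V^{G_C}$.
\end{theorem}

\begin{corollary}\label{cor:torus}
Suppose in addition that $G$ preserves a lattice, and that $P$ is rational and $\eps(G)$-fine.
Let $Y$ be a complete irreducible complex variety, or a closed connected orientable smooth manifold, with $H^*(Y;\R)\cong H^*(X_P/G;\R)$ as graded algebras.
Then a torus acting effectively on $Y$ (algebraically or smoothly, respectively) has dimension at most $\dim V^{G_C}$, and this bound is attained by $Y=X_P/G$.
In particular, if $G$ is not generated by reflections, then $X_P/G$ does not have the cohomology ring of any complete toric variety or quasitoric manifold.
\end{corollary}

The idea of obstructing torus actions by deformations of the cohomology ring is due to Puppe \cite{Pup78,Pup07}.
In our situation a deformation defines a linear map on $V$ near each point with trivial stabilizer, and we show that this map is locally constant and surjective.
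The proof of surjectivity adapts the degree of a multi-fan of Hattori--Masuda \cite{HM03}.
The sheaves used for Theorem~\ref{thm:polytopes} are in the spirit of \cite[\S12]{Dan78}.
For a different characterization of reflection groups in multiplicative invariant theory, see Reichstein \cite{Rei03}.

Section~\ref{sec:faces} collects facts on faces and polytopal algebras.
Section~\ref{sec:iso} contains the proof of Theorem~\ref{thm:polytopes}.
Section~\ref{sec:deform} introduces the rank and bounds it from below.
Section~\ref{sec:upper} gives the upper bound and the proofs of the remaining results.
Section~\ref{sec:further} discusses the hypotheses and what is left open.

\section{Face structures \& polytopal algebras}\label{sec:faces}

In this section we fix notation and compare the facets of $P$ with those of $P/W$. All algebras are over $\R$, and we identify $V$ with its dual.
For a facet $F$ of a polytope, let $\ell_F$ be its outer unit normal and $h_F$ the value of $\ip{\ell_F,-}$ on $F$.

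\begin{definition}[{\cite[\S\S2, 5]{Gon26}}]\label{def:algebra}
The ring $\SR(P)$ is generated by one variable $X_F$ of degree one for each facet $F$ of $P$, subject to $X_{F_1}\cdots X_{F_p}=0$ whenever $F_1\cap\dots\cap F_p=\emptyset$.
The algebra $\cA(P)$ is its quotient by the linear forms $\theta(v)=\sum_F\ip{v,\ell_F}X_F$, for $v\in V$.
\end{definition}

Let $\Sigma$ be a complete simplicial fan in $V$. We identify rays with unit vectors and cones with their sets of rays.
Let $x_u$ be the conewise linear function that is $1$ at the ray $u$ and $0$ at all other rays, and put $x_\sigma=\prod_{u\in\sigma}x_u$. We use the same product notation for other families indexed by rays.
Let $\cA(\Sigma)$ be the ring of conewise polynomial functions modulo the ideal generated by linear functions.

\begin{theorem}[\cite{Bri97,McM93}]\label{thm:standard}\phantom{}
\begin{itemize}
\item[$(1)$] The ring of conewise polynomial functions is the Stanley--Reisner ring of $\Sigma$ in the variables $x_u$, and it is free over $\Sym V$.
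The quotient $\cA(\Sigma)$ is a Poincar\'e duality algebra of top degree $n$. There is an isomorphism $\int:\cA^n(\Sigma)\to\R$ with $\int x_\sigma=1/|\det\sigma|$ for every maximal cone $\sigma$.
\item[$(2)$] If $\Sigma$ is the normal fan of a simple polytope $P$, then $\cA(\Sigma)=\cA(P)$. For $n\ge 2$ and $\omega=\sum_Fh_FX_F$, we have $\int\omega^n>0$, and the form $\int yz\,\omega^{n-2}$ on $\cA^1(P)$ is non-degenerate with exactly one positive eigenvalue.
\end{itemize}
\end{theorem}

Now let $W$ be a finite reflection group with simple roots $\alpha_k$, simple reflections $r_k$ and walls $H_k$, for $k\in K$.
Let $C=\{x:\ip{x,\alpha_k}\ge0\text{ for all }k\}$, and put $K(x)=\{k:x\in H_k\}$.
By \cite[\S1.12]{Hum90}, every orbit meets $C$ exactly once, the stabilizer $W_x$ of $x\in C$ is generated by the $r_k$ with $k\in K(x)$, and
\begin{equation}\label{eq:dominant}
\ip{wy,x}\le\ip{y,x}\qquad\text{for }x,y\in C,\ w\in W.
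\end{equation}
Let $P$ be $W$-symmetric and $Q=P\cap C$.
Let $\cF$ be the set of facets of $P$, and let $\cF_+$ consist of those with $\ell_F\in C$. So $\cF_+$ contains one facet from each orbit.
We write $\cF(x)$ and $\cF_+(x)$ for the members of these sets that contain $x$.

\begin{lemma}\label{lem:faces}\phantom{}
\begin{itemize}
\item[$(1)$] Let $x\in Q$ and $F\in\cF_+$. The set $WF\cap\cF(x)$ equals $W_xF$ if $x\in F$, and is empty otherwise.
\item[$(2)$] The facets of $Q$ are the sets $F\cap C$ for $F\in\cF_+$ and $H_k\cap Q$ for $k\in K$.
\item[$(3)$] If $P$ is simple, then so is $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
$(1)$. If $x\in wF$, then $h_F=\ip{w\ell_F,x}\le\ip{\ell_F,x}\le h_F$, so $x\in F$.
Choose $\ell\in W_xw\ell_F$ with $\ip{\ell,\alpha_k}\ge0$ for all $k\in K(x)$.
If $\ip{\ell,\alpha_k}<0$ for some $k\notin K(x)$, then $\ip{r_k\ell,x}>\ip{\ell,x}=h_F$, which contradicts $x\in P$.
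Hence $\ell\in C$, so $\ell=\ell_F$ and $wF\in W_xF$.

$(2)$. By \eqref{eq:dominant}, $Q$ is cut out of $C$ by the inequalities of the facets in $\cF_+$.
For $F\in\cF_+$, some translate $wF$ meets $C$ in dimension $n-1$, and $wF\cap C\subset F\cap C$ by $(1)$.
Each $H_k\cap Q$ is a facet because the barycenter of $P$ is an interior point lying on all walls.
These facets are distinct, since their normals are.

$(3)$. Consider a linear relation among the $\ell_F$ with $F\in\cF_+(x)$ and the $\alpha_k$ with $k\in K(x)$.
Averaging over $W_x$ kills these roots and gives a relation among the normals of the facets in $\cF(x)$, which are linearly independent.
The orbits $W_xF$ are disjoint, so the coefficients of the $\ell_F$ vanish. Then so do those of the $\alpha_k$.
\end{proof}

For $x\in P$, define $\theta_x:V\to\R^{\cF(x)}$ by $v\mapsto(\ip{v,\ell_F})_F$.
Its kernel $T_x$ is the tangent space of the smallest face containing $x$.
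Its cokernel is identified with the space of relations
$$N_x=\Bigl\{c\in\R^{\cF(x)}:\ \sum_Fc_F\ell_F=0\Bigr\}\subset\R^{\cF}.$$

\begin{lemma}\label{lem:condition}
Condition $(3)$ of Theorem~\ref{thm:polytopes} holds if and only if $W_x$ acts trivially on $N_x$ for every vertex $x$.
In this case $W_x$ acts trivially on $N_x$ for every $x\in P$.
\end{lemma}
\begin{proof}
Each $W_x$ is generated by reflections. Let $r\in W_x$ be a reflection with root $\alpha$.
If $x$ is a vertex, then $\R^{\cF(x)}\cong V\oplus N_x$ as representations of $r$.
The $(-1)$-eigenspace on the left has dimension equal to the number of pairs of facets exchanged by $r$. This number is $1$ exactly when $r$ is trivial on $N_x$.

For general $x$, the space $T_x$ is $r$-stable, so $\alpha\in T_x$ or $\alpha\perp T_x$.
In the first case $r$ fixes $\ell_F$ for all $F\in\cF(x)$, and is trivial on $N_x$.
In the second case $r$ fixes the smallest face containing $x$ pointwise, and $N_x\subset N_{x'}$ for a vertex $x'$ of this face.
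\end{proof}

\begin{example}\label{ex:hypersimplex}
For $2\le k\le m-2$, consider the hypersimplex $\{x\in[0,1]^m:\sum x_i=k\}$ with the action of the symmetric group $S_m$.
It has dimension $m-1$, and each vertex lies in $m$ facets, one for each coordinate.
A transposition fixing the vertex moves two of them, so condition $(3)$ holds.
For $(k,m)=(2,4)$ the hypersimplex is an octahedron.
The condition fails for the full symmetry group of the octahedron, which contains a reflection moving all four facets at a vertex.
\end{example}

\section{Construction of the isomorphism}\label{sec:iso}

We keep the notation of Section~\ref{sec:faces} and prove Theorem~\ref{thm:polytopes}.
Denote the generators of $\cA(Q)$ by $X_F$ for $F\in\cF_+$ and $Y_k$ for $k\in K$, and put $\ell_{H_k}=-\alpha_k/|\alpha_k|$.
For $F\in\cF_+$ and $F'\in WF$, write $\ell_{F'}-\ell_F=\sum_kC_{F',k}\ell_{H_k}$.
The isomorphism will be given by the formulas of \cite{HMSS24,Gon26}:
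\begin{equation}\label{eq:psi}
\psi:\cA(Q)\to\cA(P)^W,\qquad \psi(X_F)=\sum_{F'\in WF}X_{F'},\qquad\psi(Y_k)=\sum_{F'\in\cF}C_{F',k}X_{F'}.
\end{equation}
Poincar\'e duality is not available for non-simple polytopes, so we compare the two algebras stalk by stalk.

For a linear map $\theta:E'\to E$, let $\Kos(\theta)=\Sym E\otimes\bigwedge E'$ be the Koszul differential graded algebra, with $\bigwedge^iE'$ in cohomological degree $-i$.
Splitting $\theta$ into an isomorphism and a zero map shows that the natural map
\begin{equation}\label{eq:koszul}
\Sym(\coker\theta)\otimes\textstyle\bigwedge(\ker\theta)\longrightarrow H^*(\Kos(\theta))
\end{equation}
is an isomorphism.
There is a second grading in which $E$ and $E'$ have weight one, and each weight component is a bounded complex.
We apply the same construction to maps of sheaves.

For a face $Z$, let $\R_Z$ be the constant sheaf on $Z$, extended by zero. Let $V_P$ and $V_Q$ be the constant sheaves with stalk $V$.
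The forms $\theta(v)$ of $P$ and of $Q$ define
$$\cK_P=\Kos\Bigl(V_P\to\bigoplus_{F\in\cF}\R_F\Bigr),\qquad
\cK_Q=\Kos\Bigl(V_Q\to\bigoplus_{F\in\cF_+}\R_{F\cap Q}\oplus\bigoplus_{k\in K}\R_{H_k\cap Q}\Bigr).$$
Let $\pi:P\to Q$ be the orbit map, and put $\cK'=(\pi_*\cK_P)^W$. Its stalk at $x\in Q$ is $\Kos(\theta_x)^{W_x}$.

\begin{lemma}\label{lem:hyper}
In hypercohomology, $\mathbb H^0(Q;\cK_Q)=\cA(Q)$ and $\mathbb H^0(Q;\cK')=\cA(P)^W$, as algebras graded by weight.
\end{lemma}
\begin{proof}
The sheaf $\Sym(\bigoplus_F\R_F)$ has one summand $\R_Z$ for each monomial, where $Z$ is the intersection of the facets occurring in it.
Each $Z$ is convex or empty. So the terms of $\cK_P$ are acyclic, and the global sections form the Koszul complex $\SR(P)\otimes\bigwedge V$.
Hence $\mathbb H^0(P;\cK_P)=\cA(P)$, and the same argument applies to $Q$.
Finally, $\pi$ is a finite map and taking $W$-invariants is exact.
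\end{proof}

Let $\mathcal V$ be the kernel of the map $V_Q\to\bigoplus_k\R_{H_k\cap Q}$ given by the roots. Its stalk at $x$ is $V^{W_x}$. Define the subalgebra
$$\cL=\Kos\Bigl(\mathcal V\to\bigoplus_{F\in\cF_+}\R_{F\cap Q}\Bigr)\subset\cK_Q.$$
We also have a map $\cL\to\cK'$, defined on generators as follows.
A section $f$ of $\mathcal V$ is sent to the section $wx\mapsto wf(x)$ of $V_P$.
A section $f$ of $\R_{F\cap Q}$ is sent to the family of functions $f\circ\pi$ on the facets $F'\in WF$.
By Lemma~\ref{lem:faces}.$(1)$ this is well defined, and it identifies $\R^{\cF_+(x)}$ with $(\R^{\cF(x)})^{W_x}$.
Under this identification $\cL_x$ is the Koszul algebra of the restriction of $\theta_x$ to $W_x$-invariants. Therefore the map commutes with the differentials.

\begin{lemma}\label{lem:quasi}
The inclusion $\cL\to\cK_Q$ is a quasi-isomorphism. Under condition $(3)$ of Theorem~\ref{thm:polytopes}, so is $\cL\to\cK'$.
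\end{lemma}
\begin{proof}
At $x\in Q$ the first map comes from the inclusion of two-term complexes
$$\bigl[V^{W_x}\to\R^{\cF_+(x)}\bigr]\subset\bigl[V\to\R^{\cF_+(x)}\oplus\R^{K(x)}\bigr].$$
The quotient complex is the isomorphism $V/V^{W_x}\to\R^{K(x)}$. So the kernels and cokernels agree, and \eqref{eq:koszul} applies.

By \eqref{eq:koszul}, the second map induces on stalk cohomology the inclusion
$$\Sym(N_x^{W_x})\otimes\textstyle\bigwedge(T_x^{W_x})\subset\bigl(\Sym N_x\otimes\bigwedge T_x\bigr)^{W_x}.$$
The action on $N_x$ is trivial by Lemma~\ref{lem:condition}, so it remains to see the classical equality $(\bigwedge T_x)^{W_x}=\bigwedge(T_x^{W_x})$.
A reflection in $W_x$ is either trivial on $T_x$ or has its root in $T_x$.
An invariant element of $\bigwedge T_x$ is killed by contraction with each such root.
It therefore lies in the exterior algebra of their common orthogonal complement in $T_x$, which is $T_x^{W_x}$.
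\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:polytopes}}]
$(3)\Rightarrow(1)$. Lemmas~\ref{lem:hyper} and~\ref{lem:quasi} give isomorphisms of graded algebras
$$\cA(Q)\xleftarrow{\ \cong\ }\mathbb H^0(Q;\cL)\xrightarrow{\ \cong\ }\cA(P)^W.$$
Call the composite $\psi$. The section $1$ of $\R_{F\cap Q}$ is a cocycle of $\cL$, and following it gives the first formula in \eqref{eq:psi}.
Choose $v$ with $\ip{v,\ell_{H_j}}=\delta_{jk}$. Then $Y_k=-\sum_{F\in\cF_+}\ip{v,\ell_F}X_F$ in $\cA(Q)$, while in $\cA(P)$
$$0=\theta(v)=\sum_{F\in\cF_+}\ip{v,\ell_F}\psi(X_F)+\sum_{F'\in\cF}C_{F',k}X_{F'}.$$
This gives the second formula.

$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Let $x$ be a vertex, $c\in N_x$ and $w\in W_x$. Put $c'=(c+wc)/2\in N_x$.
The assignments $X_F\mapsto c_F$ and $X_F\mapsto c'_F$ define algebra homomorphisms $\cA(P)\to\R$.
They agree on the orbit sums of the generators, which span $\cA^1(P)^W$. By $(2)$ they agree on all invariants, and in particular on $\sum_FX_F^2$.
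Thus $|c'|=|c|=|wc|$, which forces $wc=c$. Now apply Lemma~\ref{lem:condition}.

If $P$ is simple, then $N_x=0$ for all $x$. If $P$ is non-degenerate, then $(3)$ is vacuous.
\end{proof}

\begin{remark}
If $W$ preserves a lattice and $P$ is simple and rational, we may use primitive normals in place of unit normals.
Then \eqref{eq:psi} has rational coefficients, and gives $H^*(X_{P/W};\Q)\cong H^*(X_P;\Q)^W$ explicitly.
\end{remark}

\section{Deformations of polytopal algebras}\label{sec:deform}

In this section we define the rank and prove the first part of Theorem~\ref{thm:rank}.
Let $\cB$ be a finite-dimensional commutative graded algebra with $\cB^0=\R$ and top degree $n$.

\begin{definition}\label{def:rank}
A \textbf{deformation} of $\cB$ over a finite-dimensional vector space $U$ is a commutative graded algebra $\cR$ with $U\subset\cR^1$, free as a graded module over $\Sym U$, together with an isomorphism $\cR/U\cR\cong\cB$.
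For $\xi\in U^*$, put $\cR_\xi=\cR/(t-\xi(t):t\in U)$.
The deformation is \textbf{effective} if for every $\xi\ne0$ the $n$-th power of the nilradical of $\cR_\xi$ is zero.
The \textbf{rank} $\rk\cB$ is the supremum of $\dim U$ over all effective deformations.
\end{definition}

Homogeneous lifts of a basis of $\cB$ form a basis of $\cR$ over $\Sym U$. Their images therefore form a basis of each $\cR_\xi$.

\begin{lemma}\label{lem:lower}
If $Q\subset V$ is a simple polytope preserved by a finite group $G'\subset O(V)$, then $\rk\cA(Q)^{G'}\ge\dim V^{G'}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:standard}, $\SR(Q)$ is a deformation of $\cA(Q)$ over $V$. We show that it is effective.
Fix $\xi\ne0$ and a local factor of $\SR(Q)_\xi$, and let $c_F$ be the value of $X_F$ in its residue field.
The facets with $c_F\ne0$ meet in a non-empty face $Z$, and $\sum c_F\ell_F=\xi$.
Hence the $c_F$ are real and $\dim Z<n$.

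In this local factor, the $X_F$ with $F\supset Z$ are invertible. So $X_{F'}=0$ if $F'\cap Z=\emptyset$, and the variables of the facets $F'$ that cut out facets of $Z$ satisfy the monomial relations of $Z$.
For $v$ parallel to $Z$, the equations $\theta(v)=\ip{v,\xi}=0$ are the linear relations of $\cA(Z)$, up to rescaling the variables.
The other linear equations express each $X_F-c_F$, for $F\supset Z$, as a linear combination of the $X_{F'}$.
Thus the local factor is a quotient of $\cA(Z)$, and the $n$-th power of its maximal ideal vanishes.

Now put $U=V^{G'}$ and $\cR=\bigl(\SR(Q)/(\theta(U^\perp))\bigr)^{G'}$.
This is a graded direct summand of a free $\Sym U$-module, so it is free. We have $\cR/U\cR=\cA(Q)^{G'}$, which has top degree $n$ because $\int$ is invariant.
For $\xi\in U$, the ring $\cR_\xi$ is the subring of invariants of $\SR(Q)_\xi$. So $\cR$ is effective.
\end{proof}

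\begin{proposition}\label{prop:lower}
For a simple $G$-symmetric polytope $P$, we have $\cA(P)^G\cong\cA(P/W)^{G_C}$ and $\rk\cA(P)^G\ge\dim V^{G_C}$.
\end{proposition}
\begin{proof}
The group $G_C$ normalizes $W$, preserves $P/W=P\cap C$, and permutes $\cF_+$.
The $X_F$ with $F\in\cF_+$ generate $\cA(P/W)$, so the isomorphism \eqref{eq:psi} is $G_C$-equivariant.
Take invariants, and apply Lemmas~\ref{lem:faces}.$(3)$ and~\ref{lem:lower}.
\end{proof}

\section{The upper bound for the rank}\label{sec:upper}

Throughout this section $n\ge3$. We first choose $\eps(G)$.
The points of the interior of $C$ with non-trivial stabilizer in $G$ lie in finitely many subspaces of codimension at least two.
So the unit vectors in the interior of $C$ with trivial stabilizer form a path-connected set.
Fix a point $p_0$ in this set and, for each $h\in G_C$, a path in it from $p_0$ to $hp_0$.
Let $\Gamma$ be the union of all $G$-translates of these paths.
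By compactness there is an $\eps=\eps(G)\in(0,1/100)$ such that
\begin{equation}\label{eq:eps}
d(p,gp)>100\qquad\text{for all }p\in\Gamma,\ g\in G\setminus\{1\},
\end{equation}
where \emph{$d$ denotes the angular distance on the unit sphere divided by $\eps$}.
We write $\ball(p,r)$ for closed balls in this metric.
Balls of angular radius less than $\pi/2$ are convex. Hence, if a set of unit vectors has diameter at most $3$, the unit vectors in the cone it spans form a set of the same diameter.

Let $P$ be simple, $\eps$-fine and $G$-symmetric, with normal fan $\Sigma$. The cones of $\Sigma$ have diameter at most $1$.
Put $\cB=\cA(P)^G$. The class $\omega$ is invariant, so Theorem~\ref{thm:standard}.$(2)$ shows that for $\varphi\in\cB^1$,
\begin{equation}\label{eq:nondeg}
\int\varphi z_1\cdots z_{n-1}=0\ \text{ for all }z_i\in\cB^1\quad\Longrightarrow\quad\varphi=0.
\end{equation}

\subsection{Removing hollow simplices}
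A set of $n$ rays of a simplicial fan is \textbf{hollow} if it is not a cone of the fan, but all its proper subsets are.

\begin{lemma}\label{lem:coarsen}
The fan $\Sigma$ refines a $G$-stable complete simplicial fan $\Sigma_0$ such that:
\begin{itemize}
\item[$(1)$] The cones of $\Sigma_0$ have diameter at most $1$, and no hollow set of $\Sigma_0$ has a ray within distance $40$ of $\Gamma$.
\item[$(2)$] Each ray of $\Sigma$ that is not a ray of $\Sigma_0$ lies in the interior of a maximal cone of $\Sigma_0$.
\item[$(3)$] The natural map $\cA(\Sigma_0)\to\cA(\Sigma)$ preserves $\int$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\sigma$ is hollow and has a ray within distance $40$ of $\Gamma$. Since $n\ge3$, any two of its rays span a cone, so $\sigma$ has diameter at most $1$.
A non-trivial linear relation on $\sigma$ would therefore have coefficients of both signs, and two disjoint proper subsets of $\sigma$ would span cones with a common non-zero point.
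This is impossible, so $\sigma$ is linearly independent.

The boundary of $\cone(\sigma)$ is a union of cones of the fan. Hence $\cone(\sigma)$ is a union of maximal cones, and it has a ray of the fan in its interior.
Its $G$-translates meet only in the origin, by \eqref{eq:eps}.
For each $g\in G$, replace the cones that meet the interior of $\cone(g\sigma)$ by the single cone $g\sigma$.
The result is a $G$-stable complete simplicial fan with fewer rays, and its cones still have diameter at most $1$.
The translates do not cover the sphere, since it is connected, so some maximal cone $\tau$ is left unchanged. The function $x_\tau$ is the same for both fans, which shows that $\int$ is preserved.
We repeat this step until it no longer applies. Property $(2)$ persists at each step.
\end{proof}

From now on, rays, cones and the functions $x_u$ are those of $\Sigma_0$.
Let $\St(u)$ be the set of rays that lie in a cone with $u$, including $u$ itself, and put
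$$a_u=\sum_{u'\in Gu}x_{u'}\in\cB^1.$$

\begin{lemma}\label{lem:products}
Let $p\in\Gamma$.
\begin{itemize}
\item[$(1)$] A product of classes $a_u$ with $u\in\ball(p,40)$ vanishes if the rays involved do not lie in a common cone. For a maximal cone $\sigma\subset\ball(p,40)$ we have $\int a_\sigma=|G|/|\det\sigma|$.
\item[$(2)$] If $D$ is a set of rays with $\St(u)\subset D\subset\ball(p,40)$, then $a_u\sum_{w\in D}\ip{v,w}a_w=0$ for all $v\in V$.
\item[$(3)$] There is a spanning set $\mathcal Z$ of $\cB^1$ with the following property: if $z\in\mathcal Z$ and $za_u\ne0$, then $z=a_w$ for some $w\in\St(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $u,w\in\ball(p,40)$ and $g\ne1$, we have $d(u,gw)>20$, so $x_ux_{gw}=0$.
Hence $a_{u_1}\cdots a_{u_k}=\sum_{g}g(x_{u_1}\cdots x_{u_k})$ for rays in this ball, which gives $(1)$.
It also gives $(2)$, because $\sum_{w\in D}\ip{v,w}x_w$ agrees with the linear function $v$ on the support of $x_u$.

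For $(3)$, let $\mathcal Z$ consist of all $a_w$ and of the orbit sums of the generators of $\cA(\Sigma)$ that belong to removed rays. These span $\cB^1$.
By Lemma~\ref{lem:coarsen}.$(2)$, each $x_u$ is linear on the support of such a generator, so their product is zero in $\cA(\Sigma)$.
Finally, $a_wa_u\ne0$ implies that the orbit of $w$ meets $\St(u)$.
\end{proof}

\subsection{The local invariant of a deformation}
Fix a deformation $\cR$ of $\cB$ over $U$, and write $\bar y$ for the image of $y\in\cR$ in $\cB$.
Lifting a basis of $\cB$ gives $\cR^{n+1}\cong\bigoplus_{j\ge1}\Sym^jU\otimes\cB^{n+1-j}$.
Projecting to the summand $j=1$ and applying $\int$, we obtain a linear map
$$\mu:\cR^{n+1}\to U,\qquad\mu(ty)=t\int\bar y\quad\text{for }t\in U,\ y\in\cR^n.$$
The following consequence will be used repeatedly:
\begin{equation}\label{eq:two}
\mu\text{ kills every product that has two separate factors in }U\cR.
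\end{equation}
We call $y\in\cR^1$ \textbf{flat} at a ray $u$ if $\bar ya_w=0$ for all $w\in\St(u)$.

\begin{lemma}\label{lem:flat}
Let $p\in\Gamma$, and let $y$ be flat at a ray $u\in\ball(p,39)$. There is a unique $c_y(u)\in U$ such that
$$\mu(y\,\ta_u\ta_{w_1}\cdots\ta_{w_{n-1}})=c_y(u)\int a_ua_{w_1}\cdots a_{w_{n-1}}$$
for all $w_i\in\St(u)$ and all lifts $\ta_w\in\cR^1$ of the $a_w$. Moreover:
\begin{itemize}
\item[$(1)$] The value $c_y(u)$ is linear in $y$. We have $c_t(u)=t$ for $t\in U$, and $c_y(gu)=c_y(u)$ for $g\in G$.
\item[$(2)$] If $N\subset\ball(p,38)$ is path-connected and $y$ is flat at every ray within distance $1$ of $N$, then $c_y$ is constant on the rays in $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Changing one lift by an element of $U$ does not change the left side, since $\bar y$ annihilates each of the other factors.
We regard both sides as linear functions on the polynomials of degree $n-1$ in variables $x_w$, $w\in\St(u)$.

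Suppose that $u,w_1,\dots,w_{n-1}$ do not lie in a cone. They do not form a hollow set, so at most $n-1$ of the corresponding factors already have product zero in $\cB$.
A remaining factor annihilates $\bar y$, so the left side vanishes by \eqref{eq:two}.
The left side also vanishes on multiples of $\sum_{w\in\St(u)}\ip{v,w}x_w$. Indeed, Lemma~\ref{lem:products}.$(2)$ gives one factor in $U\cR$, and since $n\ge3$ there is a remaining factor that annihilates $\bar y$.

The quotient of the polynomial ring by these relations is the algebra of the complete simplicial fan in $V/\R u$ obtained from the star of $u$. It is one-dimensional in degree $n-1$.
The integral on the right kills the same relations and is non-zero. This proves existence and uniqueness, and $(1)$ follows.

For $(2)$, note that $c_y(u)=\mu(y\ta_\sigma)/\int a_\sigma$ for any maximal cone $\sigma$ containing $u$.
So $c_y$ takes the same value on all rays of a cone meeting $N$.
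Any two rays in $N$ are joined by a chain of such cones in which consecutive cones share a ray.
\end{proof}

We use this to normalize the lifts.
Let $p\in\Gamma$ and let $w\in\ball(p,30)$ be a ray. Every lift of $a_w$ is flat at the rays $u\in\ball(p,39)$ with $d(u,w)>2$.
The set $\ball(p,38)\setminus\ball(w,3)$ is path-connected, because the sphere has dimension at least two.
By Lemma~\ref{lem:flat}, there is a unique lift $\ta_w$ such that
\begin{equation}\label{eq:normal}
c_{\ta_w}(u)=0\qquad\text{for all rays }u\in\ball(p,38)\text{ with }d(u,w)>3.
\end{equation}
It is determined by this equation at any one ray with $3<d(u,w)\le6$, and such rays exist.
Hence $\ta_w$ does not depend on $p$, and $\ta_{gw}=\ta_w$. From now on we use these lifts.

Let $D_p$ be the set of rays in $\ball(p,20)$, and for $v\in V$ put
$$y_{p,v}=\sum_{w\in D_p}\ip{v,w}\ta_w .$$
By Lemma~\ref{lem:products}.$(2)$, $\bar y_{p,v}$ annihilates $a_u$ for all $u\in\ball(p,19)$. So $y_{p,v}$ is flat at all rays in $\ball(p,18)$, and $c_{y_{p,v}}$ has a constant value $\kappa_p(v)$ on the rays in $\ball(p,17)$.
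This defines a linear map $\kappa_p:V\to U$.

\begin{lemma}\label{lem:monodromy}
We have $\kappa_{p_0}(hv)=\kappa_{p_0}(v)$ for all $h\in G_C$. In particular, the image of $\kappa_{p_0}$ has dimension at most $\dim V^{G_C}$.
\end{lemma}
\begin{proof}
Let $p,p'\in\Gamma$ with $d(p,p')\le1$, and choose a ray $u\in\ball(p,1)$.
The difference $y_{p,v}-y_{p',v}$ is a combination of lifts $\ta_w$ with $19<d(w,p)\le21$. Evaluating at $u$ and using \eqref{eq:normal} gives $\kappa_p=\kappa_{p'}$.
So $\kappa_p$ is constant along paths in $\Gamma$, and $\kappa_{hp_0}=\kappa_{p_0}$.
On the other hand, $y_{hp_0,hv}=y_{p_0,v}$, which gives $\kappa_{hp_0}(hv)=\kappa_{p_0}(v)$.
\end{proof}

\subsection{Lifting the relations}
We now write $p=p_0$, $D=D_p$, $y_v=y_{p,v}$ and $\kappa=\kappa_p$.

\begin{lemma}\label{lem:relations}
The following identities hold in $\cR$:
\begin{itemize}
\item[$(1)$] $\ta_u\ta_w=0$ for $u,w\in D$ with $d(u,w)>3$.
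\item[$(2)$] $\ta_u\,(y_v-\kappa(v))=0$ for all rays $u\in\ball(p,10)$ and all $v\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
Each product has the form $\ta_ub$ with $b\in\cR^1$ and $a_u\bar b=0$. We first show that it lies in $\Sym^2U$.
Write $\ta_ub=\sum t_i\varphi_i$, where $(t_i)$ is a basis of $U$ and $\varphi_i\in\cR^1$. For lifts $z_1,\dots,z_{n-1}$ of elements of $\mathcal Z$, put
$$m=\mu(\ta_ub\,z_1\cdots z_{n-1})=\sum_it_i\int\bar\varphi_i\bar z_1\cdots\bar z_{n-1}.$$
By \eqref{eq:nondeg}, it suffices to show that $m$ always vanishes, since then every $\varphi_i$ lies in $U$.

In both cases, Lemma~\ref{lem:products} shows that each $\bar z_i$ annihilates $a_u$ or $\bar b$.
Suppose that some $\bar z_i$ annihilates $a_u$ and some $\bar z_j$ annihilates $\bar b$. As $n-1\ge2$, we can arrange that $i\ne j$, and then $m=0$ by \eqref{eq:two}.
If no $\bar z_i$ annihilates $a_u$, then each $\bar z_i$ equals some $a_{w_i}$ with $w_i\in\St(u)$.
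In this case $m$ is a multiple of $c_b(u)$, which is zero by \eqref{eq:normal} or by the definition of $\kappa$.
It remains to treat the case where no $\bar z_i$ annihilates $\bar b$.

For $(1)$, this is the previous case with $u$ and $w$ exchanged. So the products in $(1)$ lie in $\Sym^2U$.

For $(2)$, each $\bar z_i$ annihilates $a_w$ for all rays $w\in\ball(p,18)$. Otherwise $\bar z_i=a_{w'}$ with $w'\in\ball(p,19)$, and this class annihilates $\bar b$.
Expand $b=\sum_{w\in D}\ip{v,w}\ta_w-\kappa(v)$.
The last term contributes zero to $m$, because $a_u\bar z_1=0$.
A term with $d(u,w)>3$ contributes zero, because $\ta_u\ta_w\in\Sym^2U$.
A term with $d(u,w)\le3$ contributes zero by \eqref{eq:two}, applied to $\ta_uz_1$ and $\ta_wz_2$.
So the products in $(2)$ lie in $\Sym^2U$ as well.

Finally, fix $u\in D$ and choose $w,w'\in D$ at distance more than $3$ from $u$ and from each other.
The classes $a_w$ and $a_{w'}$ are linearly independent: if $\sigma$ is a maximal cone containing $w$, then $a_{\sigma\setminus w}$ annihilates $a_{w'}$ but not $a_w$, and similarly with the roles exchanged.
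Thus $\ta_w$ and $\ta_{w'}$ belong to a basis of $\cR$ over $\Sym U$.
The elements $q=\ta_u\ta_w$ and $q'=\ta_u\ta_{w'}$ of $\Sym^2U$ satisfy $q\ta_{w'}=q'\ta_w$, so $q=0$.
For any $b$ with $\ta_ub\in\Sym^2U$ we now have $(\ta_ub)\ta_w=qb=0$, and hence $\ta_ub=0$.
\end{proof}

\begin{lemma}\label{lem:surjective}
If the deformation $\cR$ is effective, then $\kappa:V\to U$ is surjective.
\end{lemma}
\begin{proof}
Suppose that $\xi\in U^*$ is non-zero and vanishes on $\kappa(V)$. Let $b_u$ be the image of $\ta_u$ in $\cR_\xi$, for $u\in D$. By Lemma~\ref{lem:relations},
\begin{equation}\label{eq:special}
b_ub_w=0\ \text{ if }d(u,w)>3,\qquad\qquad b_u\sum_{w\in D}\ip{v,w}b_w=0\ \text{ if }u\in\ball(p,10).
\end{equation}
Call a point $q$ in the interior of $\ball(p,7)$ generic if it lies in no proper subspace spanned by rays in $D$. For generic $q$, put
$$\Pi_q=\sum_{\sigma}|\det\sigma|\,b_\sigma\in\cR_\xi,$$
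where $\sigma$ runs over all bases of $V$ contained in $D$ with $q\in\cone(\sigma)$, whether or not they are cones of $\Sigma_0$.
Note that if $b_\tau\ne0$ for a subset $\tau\subset D$, then every ray of $\tau$ is within distance $3$ of every unit vector in $\cone(\tau)$.

We claim that $\Pi_q$ does not depend on $q$.
Two generic points can be joined in the interior of $\ball(p,7)$ by a path that crosses the hyperplanes spanned by rays in $D$ transversally and one at a time, and avoids the smaller subspaces spanned by such rays.
Consider a crossing at a point $q_0$ of a hyperplane $L$, and let $v$ be the unit normal of $L$ pointing to the side being entered.
The bases that enter or leave the sum are the sets $\tau\cup\{w\}$, where $\tau\subset D$ is a basis of $L$ with $q_0\in\cone(\tau)$, and $w\in D\setminus L$.
Such a basis enters if $\ip{v,w}>0$ and leaves if $\ip{v,w}<0$.
Its determinant has absolute value $\vol(\tau)\,|\ip{v,w}|$, where $\vol(\tau)$ is the volume of the parallelepiped spanned by $\tau$. So $\Pi_q$ changes by
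$$\sum_\tau\vol(\tau)\,b_\tau\sum_{w\in D}\ip{v,w}b_w.$$
If $b_\tau\ne0$, then $\tau\subset\ball(p,10)$, so this change is zero by \eqref{eq:special}. We write $\Pi$ for the common value.

Next, $\Pi\ne0$. Indeed, $\Pi$ is the image of $\sum_\sigma|\det\sigma|\,\ta_\sigma\in\cR^n$.
In $\cB^n$ the only term that survives is the one for the maximal cone of $\Sigma_0$ containing $q$, and its integral is $|G|$.
So this element belongs to a basis of $\cR$ over $\Sym U$, and its image in $\cR_\xi$ is non-zero.

For each $u\in D$ there is a generic $q$ with $d(q,u)>6$.
The rays in the non-zero terms of $\Pi_q$ are then at distance more than $3$ from $u$, so $b_u\Pi=0$.

Choose a local factor of the finite-dimensional algebra $\cR_\xi$ in which $\Pi$ is non-zero.
Every $b_u$ annihilates $\Pi$, and so lies in the maximal ideal of this factor.
Since $\Pi$ is a homogeneous polynomial of degree $n$ in the $b_u$, the $n$-th power of this maximal ideal is non-zero.
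This contradicts effectiveness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rank}}]
The first part is Proposition~\ref{prop:lower}.
If $P$ is $\eps(G)$-fine, then Lemmas~\ref{lem:monodromy} and~\ref{lem:surjective} give $\dim U\le\dim V^{G_C}$ for every effective deformation.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:groups}}]
If $G$ is generated by reflections, take $Q=P/G$ and apply Theorem~\ref{thm:polytopes}.
Conversely, suppose that $\cA(Q)\cong\cA(P)^G$.
A non-zero relation $c$ among the facet normals at a vertex of $Q$ would give a surjection $\cA(Q)\to\R[t]$ with $X_F\mapsto c_Ft$.
As $\cA(Q)$ is finite-dimensional, $Q$ is simple. Comparing top degrees gives $\dim Q=n$.
By Lemma~\ref{lem:lower} and Theorem~\ref{thm:rank}, we have $n\le\rk\cA(Q)=\dim V^{G_C}$.
Hence $G_C$ is trivial and $G=W$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:torus}}]
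We have $H^*(X_P/G;\R)=H^*(X_P;\R)^G$, which is $\cB$ with degrees doubled. So $Y$ has real dimension $2n$.
Let $T$ be the acting torus, or its maximal compact subgroup in the algebraic case.
The cohomology of $Y$ is concentrated in even degrees, so $\cR=H_T^*(Y;\R)$ is, after halving degrees, a deformation of $\cB$ over $U=H^2(BT;\R)$.

For $\xi\in U^*=\operatorname{Lie}T$, let $Y^\xi$ be the fixed set of $\exp(\R\xi)$.
The evaluation form of the localization theorem \cite[Chapter 3]{AP93} gives an isomorphism of algebras $\cR_\xi\cong H^*(Y^\xi;\R)$ that preserves the parity of degrees.
If $\xi\ne0$, then $Y^\xi$ is a proper closed subvariety or submanifold. Its cohomology thus lies in even degrees less than $2n$, and the $n$-th power of the nilradical vanishes.
So $\cR$ is effective, and $\dim T\le\dim V^{G_C}$ by Theorem~\ref{thm:rank}.
If $G$ is not generated by reflections, this bound is less than $n$, which gives the last assertion of the corollary.

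The isomorphism $X_P/W\cong X_{P/W}$ of \cite[\S3]{CGS24} comes from the ring map that sends the character of each fundamental weight to its $W$-orbit sum and fixes the $W$-invariant characters.
Since $G_C$ permutes the fundamental weights, this map is $G_C$-equivariant. Hence $X_P/G\cong X_{P/W}/G_C$.
The identity component of the $G_C$-fixed subgroup of the dense torus of $X_{P/W}$ acts on this quotient, and has dimension $\dim V^{G_C}$.
The action is effective, because the identity of the dense torus is a $G_C$-fixed point with trivial stabilizer in the torus.
\end{proof}

\section{Further remarks and questions}\label{sec:further}

We finish by examining the hypotheses of Theorem~\ref{thm:groups}.

\begin{remark}\label{rem:existence}
Suppose that a polytope lies between the balls of radii $1$ and $1+\eta$ about the origin.
At each vertex, every outer normal makes an angle at most $\arccos(1/(1+\eta))$ with that vertex. So the polytope is $\eps$-fine for small $\eta$.
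Taking the convex hull of a suitable finite union of $G$-orbits gives a $G$-symmetric example.
Equivariant truncation of all its faces, in order of increasing dimension, makes it simple and refines its normal fan.
If $G$ preserves a lattice, all choices can be made rational.
\end{remark}

\begin{example}
Fineness cannot be dropped. For $n\ge2$ the group $G=\{\pm1\}$ is not generated by reflections, but it acts trivially on $\cA([-1,1]^n)$, since opposite facets have the same class.

The bound $n\ge3$ cannot be lowered. If $n=2$, then $\cA(P)^G$ is determined by the form on $\cA^1(P)^G$.
By Theorem~\ref{thm:standard} this form has signature $(1,k-1)$ for some $k\ge1$. So $\cA(P)^G$ is the algebra of a polygon with $k+2$ sides, whatever $G$ is.

If $n=3$ and $P$ is simple, multiplication by $\omega$ maps $\cA^1(P)^G$ isomorphically onto $\cA^2(P)^G$.
So for every $G$, the algebra $\cA(P)^G$ is generated in degree one, has the Lefschetz property, and has the Hilbert series $1+kt+kt^2+t^3$ of a simple polytope with $k+3$ facets.
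None of these properties detects the obstruction in Theorem~\ref{thm:groups}.
\end{example}

Theorem~\ref{thm:polytopes} treats all polytopes when the group is generated by reflections, and Theorem~\ref{thm:groups} treats all groups when the polytope is simple and fine.
Our methods do not decide the mixed case.

\begin{question}
Let $n\ge3$, and let $P$ be a sufficiently fine $G$-symmetric polytope that is not simple. If $\cA(P)^G$ is a polytopal algebra, must $G$ be generated by reflections?
\end{question}

\begin{thebibliography}{HMSS24}

\bibitem[AP93]{AP93} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem[Bri97]{Bri97} M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J. 49 (1997), 1--32.

\bibitem[CGS24]{CGS24} C.~Crowley, T.~Gong and C.~Simpson, \emph{Toric varieties modulo reflections}, arXiv:2410.14653.

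\bibitem[Dan78]{Dan78} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978), 97--154.

\bibitem[Gon26]{Gon26} T.~Gong, \emph{On invariants of representations of Weyl groups associated with the cohomology of toric varieties}, arXiv:2602.23631.

\bibitem[Gui26]{Gui26} T.~Gui, \emph{Complete simplicial fans, Stanley--Reisner rings, and equivariant $h$-polynomials}, arXiv:2605.15061.

\bibitem[GHL24]{GHL24} T.~Gui, H.~Hu and M.~Liu, \emph{Weyl group symmetries of the toric variety associated with Weyl chambers}, arXiv:2410.13617.

\bibitem[HM03]{HM03} A.~Hattori and M.~Masuda, \emph{Theory of multi-fans}, Osaka J. Math. 40 (2003), 1--68.

\bibitem[HMSS24]{HMSS24} T.~Horiguchi, M.~Masuda, J.~Shareshian and J.~Song, \emph{Toric orbifolds associated with partitioned weight polytopes in classical types}, Selecta Math. (N.S.) 30 (2024).

\bibitem[Hum90]{Hum90} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

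\bibitem[McM93]{McM93} P.~McMullen, \emph{On simple polytopes}, Invent. Math. 113 (1993), 419--444.

\bibitem[Pup78]{Pup78} V.~Puppe, \emph{Cohomology of fixed point sets and deformation of algebras}, Manuscripta Math. 23 (1978), 343--354.

\bibitem[Pup07]{Pup07} V.~Puppe, \emph{Do manifolds have little symmetry?}, J. Fixed Point Theory Appl. 2 (2007), 85--96.

\bibitem[Rei03]{Rei03} Z.~Reichstein, \emph{SAGBI bases in rings of multiplicative invariants}, Comment. Math. Helv. 78 (2003), 185--202.

\bibitem[Son22]{Son22} J.~Song, \emph{Toric surfaces with symmetries by reflections}, arXiv:2202.10357.

\end{thebibliography}
\end{document}
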